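\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{\,#1\mid#2\,\}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\jz}{$\set{\vee,0}$}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\Clop}{Clop}

\begin{document}

\title[Representability is not local]{Representability by congruence
lattices of lattices is not a local property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A distributive \jz-semilattice is \emph{representable} if it is
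isomorphic to the semilattice $\Conc L$ of compact congruences of some
lattice~$L$. We prove the following result:
\begin{quote}\em
There is a non-representable distributive \jz-semilattice that is the
join of two representable principal ideals.
\end{quote}
This semilattice is a weakly distributive image of a Boolean algebra.
Hence Schmidt's Lemma fails for weakly distributive homomorphisms, and
the obstruction that settled the Congruence Lattice Problem is not the
only one.

Small pieces can always be glued: a distributive \jz-semilattice of any
size is representable if its principal ideals have at most $\aleph_1$
elements. The bound $\aleph_1$ is optimal.
\end{abstract}

\maketitle

\section*{Introduction}

Which distributive \jz-semilattices are \emph{representable}, that is,
isomorphic to $\Conc L$ for a lattice $L$? The classical sufficient
conditions are due to Schmidt~\cite{Schm81}, Dobbertin~\cite{Dobb86},
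and Huhn~\cite{Huhn}, respectively.

\begin{theorem}\label{T:Pos}
A distributive \jz-semilattice is representable if it is a lattice, if
its principal ideals are countable, or if it has at most $\aleph_1$
elements.
\end{theorem}

Behind these results stands Schmidt's Lemma~\cite{Schm68}: the image of
a generalized Boolean algebra under a \emph{distributive} homomorphism
is representable. Distributivity is a technical strengthening of
\emph{weak distributivity}, the splitting property on which Dobbertin's
theory of measures is built; see~\cite{Surv} for a survey.

T\r uma and Wehrung~\cite{TuWe} used measures on Boolean algebras to
obtain homomorphisms that cannot be lifted with respect to $\Conc$.
Wehrung~\cite{CLP} later found a non-representable semilattice, of size
$\aleph_{\omega+1}$, which solved Dilworth's Congruence Lattice Problem.
R\r u\v zi\v cka~\cite{Ruzi} lowered the size to $\aleph_2$.

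\begin{theorem}\label{T:Neg}
There is a distributive \jz-semilattice of size $\aleph_2$ that is not a
weakly distributive image of $\Conc L$, for any lattice $L$.
\end{theorem}

Two questions lie between these theorems. The first is whether the
obstruction in Theorem~\ref{T:Neg} is the only one. In particular, is
every weakly distributive image of a Boolean algebra representable? The
second is whether representability is \emph{local}: if a distributive
semilattice is a join of representable principal ideals, is it
representable? Theorem~\ref{T:Neg} says nothing here, because such a
join is a weakly distributive image of the direct sum of the ideals. The
uniform refinement property of~\cite{URP} is local, and it passes to
weakly distributive images; see \cite[Section~2]{Surv}.

Our main result, Theorem~A in Section~\ref{S:Main}, answers both
questions in the negative. \emph{There is a distributive algebraic
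lattice $D$, with compact elements $a$ and $b$ such that $a\vee b=1$,
for which $[0,a]$ and $[0,b]$ are congruence lattices of lattices and
$D$ is not. Moreover, the compact elements of $D$ form a weakly
distributive image of a Boolean algebra.} So neither a local condition
nor a condition preserved by weakly distributive images can characterize
representability.

The new obstruction comes from polynomials. If one congruence of a
lattice contains another, then isotone polynomials carry intervals
generating the first onto pieces of intervals generating the second. We
build two measures on one semilattice that admit no such transport. The
proof follows the general plan of~\cite{CLP}, from which we take the use
of Kuratowski's Free Set Theorem, of joins taken across many alternating
chains, and of an ``evaporation lemma'' in a freely constructed
semilattice (see also~\cite{PlTu}). In place of the Erosion Lemma
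of~\cite{CLP} we use a Ramsey argument about shuffles. We pass from a
one-dimensional lifting problem, of the kind studied in~\cite{TuWe}, to
a single semilattice by means of a \emph{condensate}, a device of
Gillibert~\cite{Gill} developed in~\cite{GiWe}.

Theorem~B in Section~\ref{S:Pos} shows that the pieces in such an
example cannot be small. It implies that \emph{a distributive
\jz-semilattice is representable as soon as its principal ideals have at
most $\aleph_1$ elements}, and it contains the three cases of
Theorem~\ref{T:Pos}. By Theorem~\ref{T:Neg}, the bound is optimal. (A
sufficient condition covering the earlier results was published by
Tischendorf~\cite{Tisc}. We have not been able to consult its statement,
and make no claim on how it compares with Theorem~B.) We do not
characterize the representable semilattices, and we do not know whether
the size $\aleph_{\omega+1}$ of our counterexample can be lowered.

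From now on, semilattices and their homomorphisms are understood to be
\jz-semilattices and \jz-homomorphisms, and $(a]$ is the principal ideal
generated by $a$. A homomorphism $\mu$ is \emph{weakly distributive} if
$\mu(b)\leq s_0\vee s_1$ implies $b=b_0\vee b_1$ for some $b_0$, $b_1$
with $\mu(b_\ell)\leq s_\ell$. The image of a surjective weakly
distributive homomorphism is distributive. In a lattice,
$\Theta^+(x,y)=\Theta(x\wedge y,x)$ is the least congruence modulo which
$x\leq y$. We have
$\Theta^+(x,z)\subseteq\Theta^+(x,y)\vee\Theta^+(y,z)$, and
$\Theta^+(f(x),f(y))\subseteq\Theta^+(x,y)$ for each unary
polynomial~$f$. A \emph{valuation} is a map into $\set{0,1}$.

\section{Homogeneous measures}

\begin{definition}
A \emph{measure} is a homomorphism $\mu\colon B\to S$ from a generalized
Boolean algebra to a semilattice. A \emph{contraction} is a
\jz-endomorphism $f$ of $B$ such that $\mu\circ f\leq\mu$. The measure
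is \emph{homogeneous} if it is surjective and, whenever
$\mu(b)\leq\mu(a)$, there is a contraction $f$ with $b\leq f(a)$.
\end{definition}

A homogeneous measure is weakly distributive: if
$\mu(b)\leq\mu(a_0)\vee\mu(a_1)$, then $b\leq f(a_0)\vee f(a_1)$ for
some contraction $f$. The next lemma is a variant of Schmidt's Lemma. As
its hypothesis is not the usual one, we include a proof.

\begin{lemma}\label{L:Rep}
If there is a homogeneous measure $\mu\colon B\to S$, then $S$ is
representable.
\end{lemma}

\begin{proof}
Call an ideal of $B$ \emph{invariant} if it is closed under all
contractions. By homogeneity, these are the inverse images of the ideals
of $S$. We construct a lattice whose congruences correspond to the
invariant ideals.

View $B$ as the algebra of compact open subsets of its Stone space $Y$.
In a large vector space over the two-element field, fix a line $o$, and
pairwise distinct $4$-dimensional subspaces $e_f$ indexed by the
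contractions. Let $P$ be the lattice of all locally constant, compactly
supported maps from $Y$ to the lattice of finite-dimensional subspaces.
For $c\in B$, let $w_c\in P$ have value $w$ on $c$ and zero elsewhere.
Writing $\|\cdots\|$ for the set of points where a statement holds, put
\[
 \overline x=x\vee o_c,\quad\text{where }
 c=\bigvee\nolimits_f f\bigl(\|e_f\subseteq x+o\|\bigr),
 \qquad\text{for all }x\in P.
\]
Only finitely many joinands are nonzero. Since $\overline x+o=x+o$
pointwise, this defines a closure operator on $P$. Let $L$ be the
lattice of closed elements. It contains all maps whose values have
dimension at most $2$.

For an invariant ideal $I$, let $x\mathrel{\theta_I}y$ mean
$\|x\neq y\|\in I$. If $c=\|x\neq y\|$ with $x,y\in P$, then
$\|\overline x\neq\overline y\|$ is covered by $c$ and finitely many
sets $f(c)$. Hence $\theta_I$ is a congruence of $L$. The elements $o_c$
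show that $I\mapsto\theta_I$ is an order-embedding.

Let $\theta$ be any congruence of $L$, and let $I$ be the ideal
$\setm{c}{o_c\mathrel\theta0}$. The subspaces of a plane form a simple
lattice, so $p_c\mathrel\theta0$ if{f} $c\in I$, for every line $p$. The
closure of $(e_f)_c$ is a finite join of elements $p_c$, and it lies
above $o_{f(c)}$. Thus $I$ is invariant. Now let $x\leq y$ in $L$, and
partition $\|x\neq y\|$ into finitely many sets $c\in B$ on which $x$
and $y$ are constant. If all these sets belong to $I$, then $y$ is the
join of $x$ and finitely many elements $p_c\mathrel\theta0$, so
$x\mathrel\theta y$. Conversely, if $x\mathrel\theta y$, choose for each
$c$ a line $p$ with $p_c\leq y$ and $p_c\wedge x=0$; then
$p_c\mathrel\theta0$. Therefore $\theta=\theta_I$.
\end{proof}

\section{Shuffles and descent in lattices}\label{S:Shuffle}

Let $k$ be a positive integer. Take pairwise disjoint finite sets
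$p_1,\dots,p_k,q_1,\dots,q_k$, called \emph{blocks}, the elements of
each block being indexed by the subsets $E$ of $\set{0,\dots,k+1}$. The
\emph{code of $n$} on a block is the valuation that gives the element of
index $E$ the value $1$ if{f} $n\in E$. Let $A$ be the union of the
blocks, and put
\[
 A(i,j)=p_i\cup\dots\cup p_k\cup q_1\cup\dots\cup q_j,
 \qquad\text{for }1\leq i\leq k+1\text{ and }0\leq j\leq k.
\]
An \emph{$(i,j)$-shuffle} is a linear ordering of the blocks of $A(i,j)$
that contains $p_k,p_{k-1},\dots,p_i$ and $q_1,q_2,\dots,q_j$ as
subsequences. The \emph{label} of $p_a$ is the index of the last
$q$-block before it, or $0$ if there is none. The label of $q_b$ is the
index of the last $p$-block before it, or $k+1$ if there is none. Thus
\begin{equation}\label{Eq:Label}
 q_b\text{ precedes }p_a\iff\text{label}(p_a)\geq b
 \iff\text{label}(q_b)>a.
\end{equation}
A shuffle defines a valuation of $A(i,j)$, in which each block carries
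the code of its label. Let $\Sigma(i,j)$ be the set of these valuations.
By appending a block to a shuffle, we see that
\begin{equation}\label{Eq:Append}
 \begin{minipage}{0.85\textwidth}
 $\Sigma(i,j)$ contains each member of $\Sigma(i+1,j)$ extended by the
 code of $j$ on $p_i$, and each member of $\Sigma(i,j-1)$ extended by
 the code of $i$ on $q_j$.
 \end{minipage}
\end{equation}
For $1\leq t\leq k$, put $A_t=A(t,t)$ and $\Sigma_t=\Sigma(t,t)$. We
think of $t$ as time. The block $p_a$ is present at the times $t\leq a$,
and $q_b$ at the times $t\geq b$.

\begin{lemma}\label{L:Ramsey}
For every $m\geq1$ there is $k$ such that, for any choice of
$\tau_t\in\Sigma_t$ \textup{(}$1\leq t\leq k$\textup{)}, the value
$\tau_t(\alpha)$ of some $\alpha\in A$ changes at least $m$ times while
$\alpha$ is present.
\end{lemma}

\begin{proof}
Choose a shuffle defining each $\tau_t$. A change of label changes the
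value of half of the elements of the block. So it suffices to find a
block whose label changes at least $2m$ times. Suppose that there is
none. We color each pair $b<a$ in $\set{1,\dots,k}$ as follows. The
color is I if $q_b$ precedes $p_a$ at time $b$. Otherwise, it is II if
$p_a$ precedes $q_b$ at time $a$. In the remaining case, the order of
the two blocks changes at some time $t(b,a)$ with $b<t(b,a)\leq a$. By
\eqref{Eq:Label}, both labels change at that time. If this is the $r$-th
change for $p_a$ and the $s$-th for $q_b$, the color is $(r,s)$.

The number of colors depends only on $m$. For $k$ large, Ramsey's
Theorem gives a homogeneous set $b_1<\dots<b_{2m+2}$. In color I, the
label of $p_{b_{2m+2}}$ takes each of the values $b_1,\dots,b_{2m+1}$.
In color II, the label of $q_{b_1}$ takes each of the values
$b_2,\dots,b_{2m+2}$. Both are excluded. In color $(r,s)$ we get
\[
 b_2\geq t(b_1,b_2)=t(b_1,b_4)=t(b_3,b_4)>b_3,
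\]
a contradiction.
\end{proof}

Suppose that we are given chains
$u=y_\alpha^0\leq y_\alpha^1\leq\dots\leq y_\alpha^m=v$ in a lattice,
for $\alpha\in A$. A congruence \emph{fits} a valuation $\tau$ of $A_t$
if it identifies $y_\alpha^l$ with $y_\alpha^{l+1}$ whenever
$\alpha\in A_t$, $l<m$, and $l\equiv\tau(\alpha)\pmod2$.

\begin{lemma}\label{L:Descent}
Let $m$ and $k$ be as in Lemma~\textup{\ref{L:Ramsey}}. Then there are
elements $z_0=v$, $z_1$, \dots, $z_k=u$ such that, for $1\leq t\leq k$:
\begin{itemize}
\item[\textup{(a)}] $z_{t-1}$ and $z_t$ are joins of meets of elements
$y_\alpha^l$ with $\alpha\in A_t$;
\item[\textup{(b)}] $z_{t-1}\leq z_t$ modulo every congruence that fits
some member of $\Sigma_t$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\pi\in\Sigma_1\times\dots\times\Sigma_t$ we define a
\emph{position} $l_\pi(\alpha)$ for each $\alpha\in A$. For the empty
sequence all positions are $m$. When $\tau\in\Sigma_t$ is appended to a
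sequence of length $t-1$, the position $l$ of $\alpha$ becomes $l-1$ if
$\alpha\in A_t$, $l>0$, and $l-1\equiv\tau(\alpha)\pmod2$; otherwise it
is unchanged. After this, the position of $\alpha\in A_t$ is zero or has
the parity of $\tau(\alpha)$. So each change in the value of $\alpha$
lowers its position, unless that position is zero. By
Lemma~\ref{L:Ramsey}, every sequence of length $k$ has a position equal
to zero.

Put $A_0=A_{k+1}=\varnothing$. For $\pi$ of length $t$, let $z_\pi=u$ if
some position is zero, and otherwise let
\[
 z_\pi=v\wedge\bigwedge\setm{y_\alpha^{l_\pi(\alpha)}}
 {\alpha\in A_t\cap A_{t+1}}.
\]
Let $z_t$ be the join of these elements. Then $z_0=v$, $z_k=u$, and (a)
holds.

Let $\theta$ fit $\tau\in\Sigma_t$, and let $\pi$ have length $t-1$ and
no zero position. The elements of $A_t\setminus A_{t-1}$ were never
present before time $t$, so they have position $m$. Therefore
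\[
 z_\pi=\bigwedge_{\alpha\in A_t}y_\alpha^{l_\pi(\alpha)}
 \ \mathrel\theta\ \bigwedge_{\alpha\in A_t}y_\alpha^{l_{\pi\tau}(\alpha)}
 \leq z_{\pi\tau}\leq z_t.
\]
This proves (b).
\end{proof}

\section{Two incompatible measures}\label{S:Free}

Fix a set $\Omega$ of size $\aleph_{\omega+1}$. We construct, as freely
as possible, a semilattice with two homogeneous measures. It is
convenient to describe it by a language with two sorts, $0$ and $1$.

The symbols are unary predicates and unary function symbols, each with a
sort and a rank. The \emph{formulas} of sort $\ell$ are built from the
constants $0$, $1$ and the predicates of sort $\ell$, by Boolean
connectives and by the operations $a\mapsto h^{-1}a$, for function
symbols $h$ of sort $\ell$. A formula has rank at most $r$ if all its
symbols do. An \emph{$r$-model} $M$ consists of nonempty sets $M_0$,
$M_1$, with an interpretation of each symbol of sort $\ell$ and rank at
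most $r$ as a subset or a self-map of $M_\ell$, subject to the
requirements below. A formula is \emph{realized} in $M$ if the set that
it defines is nonempty.

The symbols of rank $0$, called \emph{variables}, are predicates
$\xi_\alpha$ of sort $0$ and $\zeta_\alpha$ of sort $1$, for
$\alpha\in\Omega$. They are subject to no requirement. The symbols of
rank $r+1$ are the following.
\begin{itemize}
\item For each formula $a$ of rank at most $r$, a predicate $[a]_r$ of
the other sort. We require that $[a]_r$ be realized if{f} $a$ is
realized.
\item For formulas $c$, $a$ of the same sort and of rank at most $r$,
\emph{such that every $r$-model realizing $c$ realizes $a$}, a function
symbol $h_{c,a,r}$ of that sort. We require that it map $c$ into $a$.
\end{itemize}
A \emph{model} interprets all symbols and meets all requirements.
Clearly every $r$-model expands to an $(r+1)$-model, hence to a model.
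A disjoint union of models is a model.

Let $B_\ell$ be the Boolean algebra of formulas of sort $\ell$, modulo
equivalence in all models. The variables of sort $\ell$ freely generate
a subalgebra $F_\ell$ of $B_\ell$. For formulas $a$, $b$ of any sorts,
write $\mu(a)\leq\mu(b)$ if every model realizing $a$ realizes $b$. The
classes $\mu(a)$ of this preorder form an ordered set $S_\Omega$. As
$\mu([a]_r)=\mu(a)$, it is a semilattice, and both maps
$\mu\colon B_\ell\to S_\Omega$ are surjective measures that send $1$ to
the largest element $1$ of $S_\Omega$.

\begin{lemma}\label{L:Hom}
Both measures $\mu\colon B_\ell\to S_\Omega$ are homogeneous.
\end{lemma}

\begin{proof}
Let $\mu(c)\leq\mu(a)$, where $c$ and $a$ have sort $\ell$ and rank at
most $r$. Since $r$-models expand to models, the symbol $h=h_{c,a,r}$
exists. The map $b\mapsto h^{-1}b$ is a contraction, and
$c\leq h^{-1}a$.
\end{proof}

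The \emph{support} of a symbol or formula is the finite set of variables
occurring in it, including those that occur, hereditarily, in the names
of symbols. A \emph{$U$-formula} is a formula with support contained in
$U$. Two points have the same \emph{$U$-type} if they satisfy the same
$U$-formulas.

A \emph{substitution} $\sigma$ replaces some variables by the constants
$0$ or $1$. It acts on symbols and formulas by the rules
$\sigma[a]_r=[\sigma a]_r$ and
$\sigma h_{c,a,r}=h_{\sigma c,\sigma a,r}$. Let $M^\sigma$ interpret
each symbol $s$ as $M$ interprets $\sigma s$, so that $a$ defines in
$M^\sigma$ the set that $\sigma a$ defines in $M$. These definitions are
justified by induction on $r$. Indeed, suppose that $M^\sigma$ is an
$r$-model for each $r$-model $M$. Then the existence of $h_{c,a,r}$
implies that of $h_{\sigma c,\sigma a,r}$, and the requirements of rank
$r+1$ pass from $M$ to $M^\sigma$. It follows that \emph{substitutions
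preserve inequalities $\mu(a)\leq\mu(b)$}. Also, passing from $M$ to
$M^\sigma$ does not change $U$-types if $\sigma$ replaces no variable
of~$U$.

\begin{lemma}\label{L:Amalg}
Let $U_0,\dots,U_k$ be sets of variables with
$U_s\cap U_t\subseteq U_0$ for $s\neq t$. Let $N$ be a model, and let
$y_0,\dots,y_k\in N_0$ be such that $y_t$ and $y_0$ have the same
$(U_t\cap U_0)$-type, for all $t$. Then there are a model $M$ and
$y\in M_0$ such that:
\begin{itemize}
\item[\textup{(a)}] $y$ has the $U_t$-type of $y_t$, for all $t$;
\item[\textup{(b)}] if a $U_t$-formula, or a member of $F_1$, is
realized in $M$, then it is realized in $N$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $x=(x_0,\dots,x_k)\in N_0^{k+1}$ \emph{matched} if $x_t$ and $x_0$
have the same $(U_t\cap U_0)$-type, for all $t$. Then $x_s$ and $x_t$
have the same $(U_s\cap U_t)$-type, for all $s$ and $t$. Let $M_0$
consist of $N_0$ and the matched tuples, let $M_1$ consist of $N_1$ and
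one new point $e$, and put $y=(y_0,\dots,y_k)$. Fix $e_0\in N_1$. On the
points of $N$ all symbols keep their meaning.

Call a symbol \emph{small} if its support is contained in some $U_t$. A
small predicate holds at a tuple $x$ if{f} it holds at $x_t$, for any
such $t$. For a small function symbol $h$ of sort $0$, let $s$ be least
such that $U_s$ contains its support, and put
\[
 h(x)_t=\begin{cases}
 h(x_t),&\text{if }U_t\text{ contains the support of }h,\\
 h(x_s),&\text{otherwise.}
 \end{cases}
\]
This tuple is matched. Indeed, if $s>0$, it is constant. If $s=0$, then
for each $t$, either $h(x)_t=h(x)_0$ or the support of $h$ is contained
in $U_t\cap U_0$. At the point $e$, small symbols and variables take the
same values as at $e_0$. By induction on formulas, each tuple $x$ has
the $U_t$-type of $x_t$, and $e$ has the $U_t$-type of $e_0$, however
the other symbols are interpreted. This gives (a) and (b). It also gives
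the requirements for small symbols, as each of them involves only
$U_t$-formulas for a single~$t$.

We interpret the other symbols at the new points by induction on the
rank. The remaining variables are false at all tuples. Suppose that $M$
is already an $r$-model. Let a non-small predicate $[a]_r$ hold at the
new points of its sort if{f} $a$ is realized in $M$. Its requirement is
met, since a formula realized in $N$ is realized in $M$. Let a non-small
symbol $h_{c,a,r}$ send the new points satisfying $c$ to a point
satisfying $a$, which exists because $M$ is an $r$-model, and let it fix
the other new points.
\end{proof}

For a variable $\eta$ and an integer $l$, put $\eta^l=\eta$ if $l$ is
even and $\eta^l=\neg\eta$ if $l$ is odd. In the next lemma, the set $A$
of Section~\ref{S:Shuffle} is identified with a subset of $\Omega$, and
$\widehat\Sigma_t\in F_1$ is the formula stating that the valuation
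$(\zeta_\alpha\mid\alpha\in A_t)$ belongs to $\Sigma_t$.

\begin{lemma}[Evaporation]\label{L:Evap}
Let a finite set $X\subseteq\Omega$ be partitioned into $X_1,\dots,X_k$,
and let $\varepsilon\in\set{0,1}$. For $1\leq t\leq k$, put
$U_t=\setm{\xi_\alpha}{\alpha\in X_t}\cup
\setm{\zeta_\alpha}{\alpha\in A_t}$, and let $c_t$ be a $U_t$-formula
such that
\begin{equation}\label{Eq:Evap}
 \mu(c_t)\leq\mu\Bigl(\bigvee_{\alpha\in X_t}\xi_\alpha^\varepsilon\Bigr)
 \quad\text{and}\quad\mu(c_t)\leq\mu(\neg\widehat\Sigma_t).
\end{equation}
Then $\mu(\beta)\nleq\bigvee_{t=1}^k\mu(c_t)$, for every nonzero Boolean
combination $\beta$ of the $\xi_\alpha$ with $\alpha\in X$.
\end{lemma}

\begin{proof}
We identify subsets of $A$ with the corresponding sets of variables
$\zeta_\alpha$. We first construct, by induction on $|A(i,j)|$, models
$M(i,j)$ with points $y(i,j)$ of sort $0$ such that:
\begin{itemize}
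\item each point of sort $1$ of $M(i,j)$ gives $A(i,j)$ a valuation in
$\Sigma(i,j)$;
\item $y(i,j)$ has the $A(i',j')$-type of $y(i',j')$, whenever
$i'\geq i$ and $j'\leq j$.
\end{itemize}
The model $M(k+1,0)$ and its point are arbitrary. For the induction
step, substitute the code of $j$ for $p_i$ in $M(i+1,j)$, and the code
of $i$ for $q_j$ in $M(i,j-1)$. By \eqref{Eq:Append}, the resulting
models satisfy the first condition. If only one of them exists, take it,
with its point. Otherwise apply Lemma~\ref{L:Amalg} to their disjoint
union and the two sets $A(i+1,j)$, $A(i,j-1)$. This is possible because
both points have the $A(i+1,j-1)$-type of $y(i+1,j-1)$.

Let $e$ be a valuation of $X$ that satisfies $\beta$. Let $G_0$ be
obtained from $M(1,k)$ by substituting $\varepsilon$ for $\xi_\alpha$,
for all $\alpha\in X$. For $1\leq t\leq k$, let $G_t$ be obtained from
$M(t,t)$ by substituting $e(\alpha)$ for $\xi_\alpha$ if
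$\alpha\in X_t$, and $\varepsilon$ if $\alpha\in X\setminus X_t$. By the
first inequality in \eqref{Eq:Evap}, $c_t$ is not realized in $G_s$ for
$s\neq t$. By the second, it is not realized in $G_t$.

Apply Lemma~\ref{L:Amalg} to the disjoint union of $G_0,\dots,G_k$, with
$U_0=A$, $y_0=y(1,k)$, and $y_t=y(t,t)$. The resulting model realizes no
$c_t$. Its point $y$ gives $X$ the valuation $e$, so it satisfies
$\beta$.
\end{proof}

\section{A non-representable join of two representable ideals}
\label{S:Main}

Let $T$ be the semilattice of all
$(b_0,b_1,s)\in F_0\times F_1\times(S_\Omega)^\Omega$ such that
\[
 s_i=\mu(b_0)\vee\mu(b_1)\qquad\text{for all but finitely many }
 i\in\Omega.
\]
Denoting the constant family $1$ by $\mathbf1$, put
$t_0=(1,0,\mathbf1)$ and $t_1=(0,1,\mathbf1)$. The semilattice $T$ has
size $\aleph_{\omega+1}$, and its largest element is $t_0\vee t_1$.

\begin{lemma}\label{L:T}
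The ideals $(t_0]$ and $(t_1]$ are representable, and $T$ is a weakly
distributive image of a Boolean algebra. In particular, $T$ is
distributive.
\end{lemma}

\begin{proof}
Let $C_\ell$ be the Boolean algebra of all
$(b,c)\in F_\ell\times(B_\ell)^\Omega$ such that $c_i=b$ for all but
finitely many $i$. Define a surjective measure
$\nu_0\colon C_0\to(t_0]$ by $\nu_0(b,c)=(b,0,(\mu(c_i))_i)$, and define
$\nu_1\colon C_1\to(t_1]$ symmetrically.

Let $\nu_\ell(b,c)\leq\nu_\ell(b',c')$, so that $b\leq b'$. By
Lemma~\ref{L:Hom} there are contractions $f_i$ of $B_\ell$ with
$c_i\leq f_i(c'_i)$, and all but finitely many of them can be taken to
be the identity. Together with the identity of $F_\ell$, they define a
contraction $f$ of $C_\ell$ with $(b,c)\leq f(b',c')$. So $\nu_\ell$ is
homogeneous, and Lemma~\ref{L:Rep} applies.

The map $(x,y)\mapsto\nu_0(x)\vee\nu_1(y)$ from $C_0\times C_1$ to $T$
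is surjective. By symmetry, it suffices to check its weak distributivity
at $(b,c)\in C_0$. Let
$\nu_0(b,c)\leq(b_0,b_1,s)\vee(b'_0,b'_1,s')$. Split $b$ as
$(b\wedge b_0)\vee(b\wedge b'_0)$. The same splitting of $c_i$ works for
all but finitely many $i$. At the other coordinates, use the weak
distributivity of $\mu\colon B_0\to S_\Omega$.
\end{proof}

\begin{thmA}
There is a distributive semilattice $T$ of size $\aleph_{\omega+1}$,
with largest element $t_0\vee t_1$, such that:
\begin{itemize}
\item[\textup{(a)}] the principal ideals $(t_0]$ and $(t_1]$ are
representable;
\item[\textup{(b)}] $T$ is a weakly distributive image of a Boolean
algebra;
\item[\textup{(c)}] $T$ is not isomorphic to $\Conc L$, for any
lattice $L$.
\end{itemize}
\end{thmA}

\begin{proof}
Only (c) remains to be proved. Suppose that $\Conc L=T$. For $x,y\in L$,
write
\[
 \Theta^+(x,y)=\bigl(\delta_0(x,y),\delta_1(x,y),
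 (d_i(x,y))_{i\in\Omega}\bigr).
\]
Each of the maps $\delta_0$, $\delta_1$, $d_i$ satisfies the triangle
inequality, vanishes when $x\leq y$, and does not increase under unary
polynomials.

\smallskip\noindent\textit{\textbf{Step 1: chains.}}
Write $t_0$ and $t_1$ as finite joins of principal congruences. We
obtain $u\leq v$ with $\Theta(u,v)\leq t_0$ and $\delta_0(v,u)\neq0$,
and finitely many pairs $u_n\leq v_n$ with
$t_1=\bigvee_n\Theta(u_n,v_n)$. Note that $\delta_1$ vanishes on
$[u,v]$, and $\delta_0$ vanishes on each $[u_n,v_n]$.

For $\alpha\in\Omega$, the element $t_0$ is the join of two elements of
$T$ with $F_0$-components $\xi_\alpha$ and $\neg\xi_\alpha$. The same
holds for $t_1$, $F_1$, and $\zeta_\alpha$. Hence there are chains
\[
 u=x_\alpha^0\leq\dots\leq x_\alpha^m=v,\qquad
 u_n=y_{\alpha,n}^0\leq\dots\leq y_{\alpha,n}^m=v_n,
\]
with $m\geq1$ depending only on $\alpha$, such that
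\begin{equation}\label{Eq:Steps}
 \delta_0(x_\alpha^{l+1},x_\alpha^l)\leq\xi_\alpha^l
 \quad\text{and}\quad
 \delta_1(y_{\alpha,n}^{l+1},y_{\alpha,n}^l)\leq\zeta_\alpha^l,
 \qquad\text{for all }l<m.
\end{equation}
Choose $\Omega'\subseteq\Omega$ of size $\aleph_\omega$ on which $m$ is
constant. Let $k$ be given by Lemma~\ref{L:Ramsey} for this $m$, and let
$A$ be the corresponding finite set.

The chains with $\alpha\in\Omega'$ generate a sublattice $K$ of size at
most $\aleph_\omega$. As $|\Omega|>\aleph_\omega$, there is $i\in\Omega$
such that $d=d_i$ satisfies
\begin{equation}\label{Eq:d}
 d(x,y)=\mu(\delta_0(x,y))\vee\mu(\delta_1(x,y)),
 \qquad\text{for all }x,y\in K.
\end{equation}

\smallskip\noindent\textit{\textbf{Step 2: polynomials.}}
Let $t'$ be obtained from $t_0$ by replacing the coordinate $i$ by zero.
Then $\Theta(u,v)\leq t'\vee\bigvee_n\Theta(u_n,v_n)$. So there is a
finite sequence from $v$ to $u$ in which any two consecutive terms
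either are congruent modulo $t'$, or are $f(u_n)$ and $f(v_n)$, in some
order, for some $n$ and some unary polynomial $f$. Meeting with $v$, we
may assume that these polynomials take all their values below $v$. Let
$\Pi$ be the finite set of these polynomials. Since $d$ vanishes on the
pairs in $t'$, we get
\begin{equation}\label{Eq:Pol}
 d(v,g)\leq\bigvee_{f\in\Pi}\bigvee_n
 d\bigl(f(v_n)\vee g,f(u_n)\vee g\bigr),
 \qquad\text{for all }g\in[u,v].
\end{equation}

\smallskip\noindent\textit{\textbf{Step 3: a free set.}}
For finite $X\subseteq\Omega'$ and $l\leq m$, put
\[
 x_X^l=u\vee\bigvee_{\alpha\in X}x_\alpha^l
 \quad\text{and}\quad\beta^l(X)=\delta_0(v,x_X^l).
\]
Fix a formula of sort $0$ representing each element of $S_\Omega$. For
finite $U\subseteq\Omega'$, consider the finitely many elements
$d(f(z)\vee x_X^l,f(z')\vee x_X^l)$, where $f\in\Pi$, $X\subseteq U$,
$l\leq m$, and $z$, $z'$ are joins of meets of elements $y_{\alpha,n}^j$
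with $\alpha\in U$. Let $\Psi(U)$ be the finite set of all
$\alpha\in\Omega'$ such that $\xi_\alpha$ or $\zeta_\alpha$ is in the
support of one of the representing formulas.

Call a finite set $H\subseteq\Omega'$ \emph{free} if
$\Psi(U)\cap H\subseteq U$ for all $U\subseteq H$. By Kuratowski's
Theorem~\cite{Kura}, since $|\Omega'|\geq\aleph_r$, there is for each
$r<\omega$ an $(r+1)$-element set $H$ with
$\alpha\notin\Psi(H\setminus\set{\alpha})$ for all $\alpha\in H$. Such a
set is free, because $\Psi$ is isotone.

Call $X$ \emph{admissible} if it is contained in a free set with exactly
$|A|$ further elements. There are arbitrarily large admissible sets, and
subsets of admissible sets are admissible. For nonempty $X$ we have
$\beta^0(X)\neq0$ and $\beta^m(X)=0$. So there is a largest $l$ such
that $\beta^l(X)\neq0$ for some arbitrarily large admissible sets $X$,
and $l<m$. Choose $N$ such that $\beta^{l+1}$ vanishes on all admissible
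sets of size at least $N$.

Fix an admissible set $X$ of size at least $kN$ such that
$\beta=\beta^l(X)$ is nonzero. Partition it into sets $X_1,\dots,X_k$ of
size at least $N$. Since $\beta^{l+1}(X_t)=0$, \eqref{Eq:Steps} yields
\begin{equation}\label{Eq:Guard}
 \beta^l(X_t)\leq\delta_0(x_{X_t}^{l+1},x_{X_t}^l)
 \leq\bigvee_{\alpha\in X_t}\xi_\alpha^l.
\end{equation}
Identify $A$ with a subset of $\Omega'\setminus X$ such that $X\cup A$
is free.

\smallskip\noindent\textit{\textbf{Step 4: the contradiction.}}
For each $n$, apply Lemma~\ref{L:Descent} to the chains
$(y_{\alpha,n}^j)_{j\leq m}$ with $\alpha\in A$. We obtain elements
$z_{0,n}=v_n,\dots,z_{k,n}=u_n$ of $K$. Let $c_t$ be the disjunction,
over all $f\in\Pi$ and all $n$, of the formulas representing
\[
 d\bigl(f(z_{t-1,n})\vee x_{X_t}^l,\ f(z_{t,n})\vee x_{X_t}^l\bigr).
\]
Apply \eqref{Eq:Pol} to $g=x_X^l$. By \eqref{Eq:d}, the triangle
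inequality, and $x_{X_t}^l\leq g$, we get
\begin{equation}\label{Eq:Cover}
 \mu(\beta)=d(v,g)\leq\bigvee_{t=1}^k\mu(c_t).
\end{equation}
As the polynomials in $\Pi$ take their values below $v$, we have
$\mu(c_t)\leq d(v,x_{X_t}^l)=\mu(\beta^l(X_t))$. By \eqref{Eq:Guard},
the first inequality in \eqref{Eq:Evap} holds, with $\varepsilon$ the
parity of~$l$.

Let $e\colon F_1\to\set{0,1}$ be a Boolean homomorphism with
$e(\widehat\Sigma_t)=1$. The ideal $\setm{(b_0,b_1,s)}{e(b_1)=0}$ of $T$
defines a congruence of $L$. By \eqref{Eq:Steps}, this congruence fits a
member of $\Sigma_t$, so $e(\delta_1(z_{t-1,n},z_{t,n}))=0$ by
Lemma~\ref{L:Descent}(b). Hence
$\delta_1(z_{t-1,n},z_{t,n})\leq\neg\widehat\Sigma_t$, and \eqref{Eq:d}
gives
\[
 \mu(c_t)\leq\bigvee_nd(z_{t-1,n},z_{t,n})\leq\mu(\neg\widehat\Sigma_t).
\]
This is the second inequality in \eqref{Eq:Evap}.

Finally, let $\sigma$ substitute constants for all $\xi_\alpha$ with
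$\alpha\notin X$ and all $\zeta_\alpha$ with $\alpha\notin A$, in such a
way that $\sigma\beta\neq0$. By Lemma~\ref{L:Descent}(a) and the
inclusion $\Psi(X_t\cup A_t)\cap(X\cup A)\subseteq X_t\cup A_t$, the
formula $\sigma c_t$ is a $U_t$-formula, in the notation of
Lemma~\ref{L:Evap}. The inequalities \eqref{Eq:Evap} and
\eqref{Eq:Cover} remain true for $\sigma c_t$ and $\sigma\beta$. This
contradicts Lemma~\ref{L:Evap}.
\end{proof}

\begin{corollary}
In Schmidt's Lemma, ``distributive'' cannot be replaced by ``weakly
distributive''. Moreover, no property that is preserved by surjective
weakly distributive homomorphisms characterizes the representable
semilattices.
\end{corollary}

\section{Gluing principal ideals of size $\aleph_1$}\label{S:Pos}

In this section $S$ is a distributive semilattice. A \emph{Boolean
space} is a compact Hausdorff space with a basis of clopen sets, and all
maps are continuous. We shall often use that a pullback of an open map,
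or of an open surjection, is again one.

\begin{definition}
An \emph{$S$-space} is a Boolean space $Y$ with a measure
$\mu\colon\Clop Y\to S$ such that:
\begin{itemize}
\item[(V0)] only the empty set has measure zero;
\item[(V1)] $\mu$ is weakly distributive;
\item[(V2)] each $s\leq\mu(c)$ is the measure of a clopen subset of $c$.
\end{itemize}
A \emph{morphism} of $S$-spaces is an open map $g$ with
$\mu(g(c))=\mu(c)$ for all clopen $c$. We write $Y\sq Y'$ if some
$S$-space has a morphism onto $Y$ and a morphism into $Y'$.
\end{definition}

Clopen subsets and finite disjoint unions of $S$-spaces are $S$-spaces.
An open map $g$ from a Boolean space to an $S$-space becomes a morphism
of $S$-spaces if we put $\mu(c)=\mu(g(c))$. In particular we can form
fiber products of morphisms, so $\sq$ is transitive. Taking disjoint
unions of witnesses shows two further facts. If $Y$ is covered by
finitely many clopen sets $c\sq Y'$, then $Y\sq Y'$. If $Y\sq Y'\sq Y$,
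then some $S$-space has morphisms onto both $Y$ and $Y'$.

A set $\cB$ of $S$-spaces is \emph{coherent} if $\mu(c)\leq\mu(c')$
implies $c\sq c'$, for all clopen subsets $c$, $c'$ of members of $\cB$.
Let $I(\cB)$ be the ideal generated by the measures of the members of
$\cB$. An $S$-space $W$ is \emph{standard} if $W\sq P$ for a finite
disjoint union $P$ of members of $\cB$. The standard spaces are closed
under clopen subsets and finite disjoint unions. The domain of a
morphism into a standard space is standard, and so is the image of a
standard space under a morphism. By (V2) and distributivity, the
measures of the standard spaces are exactly the elements of $I(\cB)$.

\begin{lemma}\label{L:Std}
Let $\cB$ be coherent.
\begin{itemize}
\item[\textup{(a)}] If $W$, $W'$ are standard and $\mu(W)\leq\mu(W')$,
then $W\sq W'$.
\item[\textup{(b)}] If $I(\cB)=S$, then there is a homogeneous measure
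onto $S$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Replacing $P$ by the image of the witness, we get $W\sq P\sq W$,
where $P$ is a finite disjoint union of clopen subsets of members of
$\cB$. Choose $P'$ likewise for $W'$. By (V1), each summand of $P$ is a
finite union of clopen sets, each of measure at most that of a summand
of $P'$. Hence $P\sq P'$.

(b) Let $B$ consist of the compact open subsets of the disjoint union of
$\cB$. Its measure is onto $S$. If $\mu(b)\leq\mu(a)$, then (a) gives a
morphism $g$ onto $b$ and a morphism $g'$ into $a$, with the same
domain. The map $x\mapsto g(g'^{-1}(x\cap a))$ is a contraction that
sends $a$ to $b$.
\end{proof}

We shall enlarge a coherent set by inverse limits of the following kind.

\begin{definition}
Let $\cB$ be coherent, put $I=I(\cB)$, and let $t\in S\setminus I$. A
\emph{tower for $t$} is indexed by a directed poset $\Lambda$ with no
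largest element. It has an increasing family of finite distributive
subsemilattices $T_q$, with union $(t]$. We denote by $J_q$ the set of
nonzero join-irreducible, that is, join-prime, elements of $T_q$. It has
spaces $Y_q=Z_q\sqcup W_q$, where $W_q$ is standard with
$\mu(W_q)\in T_q$, and $Z_q$ is a finite set whose points $z$ are given
measures $\mu(z)\in J_q\setminus I$. This defines a measure on
$\Clop Y_q$. We require $\mu(Y_q)=t$ and the following.
\begin{itemize}
\item[(T1)] The $Y_q$ form an inverse system of open surjections
$\rho\colon Y_q\to Y_p$, for $p\leq q$, with $\mu(\rho^{-1}c)=\mu(c)$
for all clopen $c$. The set $\rho^{-1}W_p$ is contained in $W_q$, and
$\rho$ is a morphism on it.
\item[(T2)] If $p<q$, $z\in Z_p$, $j\in J_q$, and $j\leq\mu(z)$, then
$Y_q$ has a clopen subset over $z$ of measure $j$, which is a point of
$Z_q$ if $j\notin I$.
\item[(T3)] For $p\leq q$, there is a closed equivalence relation
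$E_p^q$ on $Y_q^p=\rho^{-1}Z_p\subseteq Y_q$, and $E_p^p$ is equality of
measures. For $p\leq m\leq q$, the rule
$(y,\tilde y)\mapsto(y,\rho\tilde y)$ defines an open surjection
\[
 E_p^q\longrightarrow
 \setm{(y,w)\in Y_q\times Y_m}{(\rho y,w)\in E_p^m}.
\]
\item[(T4)] Each clopen subset of $Y_q^p$ has the same measure as its
$E_p^q$-saturation.
\end{itemize}
\end{definition}

By (T3) with $m=p$, the projections of $E_p^q$ are open, so the
saturations in (T4) are clopen. By (T4), a point of $Z_q$ is related
only to points of $Z_q$ of the same measure.

\begin{lemma}\label{L:Limit}
The inverse limit $Y$ of a tower for $t$ is an $S$-space of measure $t$,
and $\cB\cup\set{Y}$ is coherent.
\end{lemma}

\begin{proof}
The projections $Y\to Y_q$ are open surjections. Each clopen subset of
$Y$ is the inverse image $c^*$ of a clopen subset $c$ of some $Y_q$, and
we put $\mu(c^*)=\mu(c)$. If $c\subseteq W_q$, then $c^*\to c$ is a
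morphism. Hence every clopen subset of $Y$ with measure in $I$ is
standard.

Condition (V0) is clear. For (V1), let $\mu(c^*)\leq s\vee s'$. By
distributivity we may assume $s,s'\leq t$, and then that $s,s'\in T_q$
and $c\subseteq Y_q$. Each point of $c\cap Z_q$ has measure below $s$ or
$s'$, and $c\cap W_q$ satisfies (V1). For (V2), distributivity reduces
us to the case $s\leq\mu(z)$ with $z\in Z_p$. Take $q>p$ with
$s\in T_q$, and use (T2).

Let $c$, $c'$ be clopen subsets of members of $\cB\cup\set{Y}$, with
$\mu(c)\leq\mu(c')$. If $\mu(c)\in I$, shrink $c'$ by (V2) to a set of
measure $\mu(c)$, and apply Lemma~\ref{L:Std}(a). Otherwise both sets
come from some $Y_p$. Take $q>p$. By the case just treated, it suffices
to show that $z^*\sq c'$ for each $z\in Z_q$ with $z^*\subseteq c$. As
$\mu(z)$ is join-prime in $T_q$ and is not below $\mu(W_p)$, it is below
the measure of a point of $Z_p$ belonging to $c'$. By (T2), there is
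$\tilde z\in Z_q$ with $\tilde z^*\subseteq c'$ and
$\mu(\tilde z)=\mu(z)$.

For $m\geq q$, let $V_m$ be the part of $E_q^m$ over $(z,\tilde z)$, and
let $V\subseteq z^*\times\tilde z^*$ be the inverse limit of the $V_m$.
Let $d\subseteq V_m$ be clopen, with projections $d_0,d_1\subseteq Y_m$.
By the surjectivity in (T3) and compactness, the inverse image of $d$ in
$V$ has projections $d_0^*$ and $d_1^*$. These have equal measures by
(T4), because $d_0$ and $d_1$ have the same saturation. So $V$ is an
$S$-space with morphisms onto $z^*$ and $\tilde z^*$.
\end{proof}

\begin{lemma}\label{L:Latt}
If an ideal $I_0$ of $S$ is a lattice, then $I_0=I(\cB)$ for some
coherent set $\cB$.
\end{lemma}

\begin{proof}
Put a copy of $\omega+1$ on top of $I_0$, to get an infinite bounded
distributive lattice $S'$. We construct in $S'$ a tower for $1$,
relative to the empty coherent set. By Lemma~\ref{L:Limit}, the clopen
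subsets of its limit with measure in $I_0$ then form the required set.

Let $\Lambda$ be the set of finite $\set{0,1}$-sublattices of $S'$. Put
$T_q=q$ and $W_q=\varnothing$. Let $Z_q$ consist of the order-reversing
maps $y$ on $\setm{n\in\Lambda}{n\subseteq q}$ with $y(n)\in J_n$ for
all $n$. Put $\mu(y)=y(q)$, and let $\rho$ be restriction. For
$n\subseteq q$ and $j\in J_q$, the least element $j^n$ of $n$ above $j$
belongs to $J_n$. If $p\subsetneq q$, $y\in Z_p$, and $j\in J_q$ is
below $y(p)$, then the values $j^n$, for $n\nsubseteq p$, extend $y$ to
a point of $Z_q$ of measure $j$. This gives (T1) and (T2), and by taking
$p=\set{0,1}$ it gives $\mu(Y_q)=1$.

Let $E_p^q$ be agreement at all $n$ with $p\subseteq n\subseteq q$. Then
(T4) is clear. For (T3), let $y\in Z_q$ and $w\in Z_m$ with
$(\rho y,w)\in E_p^m$. Put $\tilde y(n)=w(n)$ if $n\subseteq m$, and
$\tilde y(n)=y(n\vee p)^n$ otherwise. In both cases
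$\tilde y(n)\geq y(n\vee p)$. So if $n\subseteq n'\nsubseteq m$, then
$\tilde y(n)$ is an element of $n'$ above $y(n'\vee p)$, whence
$\tilde y(n)\geq\tilde y(n')$. Thus $\tilde y\in Z_q$, it extends $w$,
and $(y,\tilde y)\in E_p^q$.
\end{proof}

The next lemma is the heart of this section. It puts no restriction on
$\cB$, and it leaves the members of $\cB$ unchanged. We use two known
facts, as in~\cite{Dobb86,GLW}. First, every finite subset of a
distributive semilattice lies in a finite distributive
subsemilattice~\cite{Pudl}. Second, there is a \emph{$2$-ladder} of size
$\aleph_1$, that is, a lattice with zero in which all principal ideals
are finite and each element has at most two lower
covers~\cite{Ditor,Dobb86}.

\begin{lemma}\label{L:Ext}
Let $\cB$ be coherent, and let $t\in S\setminus I(\cB)$ with
$|(t]|\leq\aleph_1$. Then there is a tower for $t$.
\end{lemma}

\begin{proof}
Put $I=I(\cB)$. Let $\Lambda$ be a $2$-ladder of size $\aleph_1$, and
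write $(t]=\setm{s_q}{q\in\Lambda,\ q>0}$. We construct the tower by
induction on $q$, with one more condition:
\begin{itemize}
\item[(T5)] if $p\leq m\leq q$, $y\in Y_q^m$, and
$(y,\tilde y)\in E_p^q$, then $(y,\tilde y)\in E_m^q$.
\end{itemize}
Put $T_0=\set{0,t}$, and let $Y_0=Z_0$ be a point of measure $t$. Now
let $q>0$, with lower covers $a$ and $b$ (possibly equal), and put
$r=a\wedge b$. Everything that we define or prove for $a$ has a
counterpart for $b$.

Choose a finite distributive subsemilattice $T_q$ of $(t]$ that contains
$T_a$, $T_b$, $s_q$, and all elements $\mu(W_a\cap\rho^{-1}z)$ with
$p\leq a$ and $z\in Z_p$, as well as their counterparts for~$b$.

Let $i$ be the measure of some point of $Z_r$. Consider the part of
$W_a$ lying over the points of $Z_r$ of measure $i$, and let $Q_a^i$ be
its quotient by $E_r^a$. As the relation is closed and saturations of
clopen sets are clopen, $Q_a^i$ is a Boolean space. By (T4), it is an
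$S$-space for which the quotient map is a morphism; so it is standard.
By (T3), each class in $Q_a^i$ has a member over every $z\in Z_r$ of
measure $i$. Hence, for such $z$, we have
$\mu(Q_a^i)=\mu(W_a\cap\rho^{-1}z)\in T_q\cap I$ and
\begin{equation}\label{Eq:i}
 i=\mu(Q_a^i)\vee\bigvee\setm{\mu(y)}{y\in Z_a,\ \rho y=z}.
\end{equation}
By (V0)--(V2), we can cover $Q_a^i$ by clopen sets $Q_a^{i,j}$ of
measure $j$, indexed by the $j\in J_q$ below $\mu(Q_a^i)$.

For $j\in J_q\cap I$, Lemma~\ref{L:Std}(a) provides a standard space
$D_j$ of measure $j$ with surjective morphisms
$g_a^{i,j}\colon D_j\to Q_a^{i,j}$ and
$g_b^{i,j}\colon D_j\to Q_b^{i,j}$, for all $i$ for which the targets
are defined. For $j\in J_q\setminus I$, let $D_j$ be a point of measure
$j$. Let $D$ be the disjoint union of the $D_j$, and put
\[
 R=\setm{(e,z)\in D\times Z_r}{e\in D_j\text{ for some }j\leq\mu(z)}.
\]
Let $R_a$ be the set of all $(e,y)\in D\times Y_a^r$, say with
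$e\in D_j$, such that either $y\in Z_a$ and $j\leq\mu(y)$, or $y$
belongs to one of the classes $g_a^{i,j}(e)$.

\begin{claim}
The set $R_a$ is closed, and it is $E_r^a$-saturated in its second
coordinate. The natural maps $R_a\to Y_a^r$ and $R_a\to R$ are open
surjections.
\end{claim}

\begin{proof}[Proof of Claim]
The set $R_a$ is the disjoint union of a clopen subset of $D\times Z_a$
and of finitely many fiber products of open maps into the spaces
$Q_a^i$. So it is closed, and it projects openly to $Y_a^r$ and to $D$.
As $Z_r$ is discrete, it also projects openly to $R$. Saturation is
clear. The first map is onto because the $Q_a^{i,j}$ cover $Q_a^i$ and
the measure of each point of $Z_a$ is a nonzero element of $T_q$. The
second is onto by \eqref{Eq:i}, because each $j\in J_q$ is join-prime.
\end{proof}

We define $Y_q=F\sqcup G$, where
\begin{align*}
 F&=\setm{(y,y')\in Y_a\times Y_b}{\rho y=\rho y'\in W_r},\\
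 G&=\setm{(e,y,y')}{(e,y)\in R_a,\ (e,y')\in R_b,\
 \rho y=\rho y'\in Z_r}.
\end{align*}
Thus $G$ is the fiber product of $R_a$ and $R_b$ over $R$, so
$G\to R_a$ is an open surjection. The measure of a clopen subset of $F$
is that of its image in $W_r$, and the measure of a clopen subset of $G$
is that of its image in $D$. Let $Z_q$ be the part of $G$ over the $D_j$
with $j\notin I$; it is finite. Its complement $W_q$ is standard, and
$\mu(W_q)$ is the join of $\mu(W_r)$ and some elements of $J_q$.

\smallskip\noindent\textit{\textbf{Conditions (T1) and (T2).}}
The projections of $Y_q$ to $Y_a$ and $Y_b$ are open surjections that
agree in $Y_r$, so they extend the inverse system. The projection to
$Y_a$ is a morphism over $W_a$: on $F$ compare measures in $W_r$, and on
$G$ compare them in the $Q_a^i$. The inverse image of $y\in Z_a$
projects onto $\bigcup_{j\leq\mu(y)}D_j$, so it has measure $\mu(y)$.
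This proves (T1), and hence $\mu(Y_q)=t$.

For (T2), we may assume $p\leq a$. As $j$ is join-prime, either
$j\leq\mu(W_a\cap\rho^{-1}z)$, or $j\leq\mu(y)$ for some $y\in Z_a$ over
$z$. In the first case $j\in I$, and we use (V2) in $W_a$. In the second
case we take the part of $G$ over $D_j\times\set{y}$, or one of its
points if $j\notin I$.

\smallskip\noindent\textit{\textbf{The relations.}}
Let $E_q^q$ be equality of measures. Let $p<q$, and let
$x,\tilde x\in Y_q^p$. Denote the coordinates of $x$ by $y$, $y'$, and,
if $x\in G$, by $e$; use tildes for those of $\tilde x$. Up to symmetry,
there are two cases.
\begin{itemize}
\item[(1)] If $p\leq r$, then $(x,\tilde x)\in E_p^q$ means that
$(y,\tilde y)\in E_p^a$, $(y',\tilde y')\in E_p^b$, and either
$x,\tilde x\in F$, or $x,\tilde x\in G$ and $e=\tilde e$.
\item[(2)] If $p\leq a$ and $p\nleq b$, then $(x,\tilde x)\in E_p^q$
means that $(y,\tilde y)\in E_p^a$ and, in case $y\in Z_a$, that
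$e=\tilde e$.
\end{itemize}
These are closed equivalence relations.

\smallskip\noindent\textit{\textbf{Condition (T3).}}
By symmetry it suffices to treat $m=a$. Indeed, the case $m=q$ is
trivial, and for $m<a$ we compose with a pullback of the map in (T3) for
$p\leq m\leq a$. So let $x$ and $\tilde y$ be given, with
$(y,\tilde y)\in E_p^a$.

In case (1), we must choose $\tilde y'$ with $(y',\tilde y')\in E_p^b$
and $\rho\tilde y'=\rho\tilde y$ in $Y_r$. Every such choice defines a
unique $\tilde x$ related to $x$. Indeed, if $x\in F$, then
$\rho\tilde y\in W_r$, since it is $E_p^r$-related to $\rho y$. If
$x\in G$, then $(e,\tilde y)\in R_a$ and $(e,\tilde y')\in R_b$, by (T5)
and the Claim. So our map is a pullback of the map in (T3) for
$p\leq r\leq b$.

In case (2), our map is a pullback of $Y_q\to Y_a$ on the clopen part
where $y\in W_a$. On the part where $y\in Z_a$, the point $\tilde y$
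belongs to $Z_a$ and has the measure of $y$. So $(e,\tilde y)\in R_a$,
and our map is a pullback of $G\to R_a$. In all cases it is an open
surjection.

\smallskip\noindent\textit{\textbf{Conditions (T4) and (T5).}}
Consider first a clopen subset of $F$ in case (1), or a clopen set over
$W_a$ in case (2). By (T3), saturation commutes with the projection to
$W_a$, which is a morphism. So the measure is preserved. For a clopen
subset of $G$ in case (1), or a clopen set over $Z_a$ in case (2),
saturation does not change the image in $D$. This proves (T4).

For $m=q$, condition (T5) follows from (T4). For $m\leq r$, it follows
from (T5) at $a$ and $b$. If $m\leq a$ and $m\nleq b$, then (T5) at $a$
gives $(y,\tilde y)\in E_m^a$; moreover, if $y\in Z_a$, then
$e=\tilde e$ under both (1) and (2). This completes the induction.
\end{proof}

\begin{thmB}
Let $S$ be a distributive semilattice. Suppose that $S$ is generated, as
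an ideal, by an ideal that is a lattice together with elements $t$ such
that $|(t]|\leq\aleph_1$. Then $S$ is representable.
\end{thmB}

\begin{proof}
Start with the coherent set given by Lemma~\ref{L:Latt}, and well-order
the given elements $t$. When $t$ is not yet in $I(\cB)$, adjoin a space
of measure $t$ by Lemmas \ref{L:Ext} and~\ref{L:Limit}. At limit stages
take unions, which preserve coherence. We end with a coherent set $\cB$
such that $I(\cB)=S$. Now apply Lemmas \ref{L:Std}(b) and~\ref{L:Rep}.
\end{proof}

\begin{corollary}\label{C:Loc}
Let $D$ be a distributive algebraic lattice in which each compact
element lies above at most $\aleph_1$ compact elements. Then $D$ is
isomorphic to the congruence lattice of a lattice. The bound $\aleph_1$
cannot be replaced by $\aleph_2$.
\end{corollary}

\begin{proof}
Apply Theorem~B to the semilattice of compact elements of $D$. The last
statement follows from Theorem~\ref{T:Neg}.
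\end{proof}

\section{Open problems}

The proof of Theorem~A needs free sets of unbounded finite size. By
Theorem~\ref{T:Pos}, any such example has at least $\aleph_2$ elements.

\begin{problem}
Does Theorem~A hold with $\aleph_2$ in place of $\aleph_{\omega+1}$?
\end{problem}

The semilattice $T$ has a largest element, so it leaves open the
following weaker form of locality.

\begin{problem}
Is a distributive semilattice representable whenever \emph{all} its
principal ideals are representable?
\end{problem}

Our argument depends on the fact that lattice polynomials are isotone.

\begin{problem}
Is every weakly distributive image of a Boolean algebra isomorphic to
$\Conc L$, for a lattice $L$ with additional operations that need not be
isotone?
\end{problem}

In Huhn's theorem the lattice can be taken to be relatively
complemented~\cite{GLW}.

\begin{problem}
Can the lattice in Corollary~\ref{C:Loc} be taken to be relatively
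complemented?
\end{problem}

\end{document}
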